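# One involution makes a free product highly transitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, explicit proof that a free product $G*H$ of non-trivial, finite or countable groups has a faithful highly transitive action unless both factors have order 2. The action is the left regular action, with one factor conjugated by a single involution. The proof treats finite and infinite factors together. It uses only the universal property and the normal form of a free product.

## 1. Introduction

Throughout, a *tuple* is a non-empty finite sequence of distinct points. An action on an infinite set is *highly transitive* if any tuple can be sent to any other tuple of the same size.

**Theorem.** *Let $G$ and $H$ be non-trivial, finite or countable groups. Then $G*H$ has a faithful highly transitive action on a countably infinite set if and only if at least one of $G,H$ is not isomorphic to $\mathbf Z/2\mathbf Z$.*

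### Previous proofs

Free groups were treated by McDonough [9] and, using Baire category, by Dixon [1]. Glass and McCleary [4] proved the Theorem when one factor has an element of infinite order, and noted the exception $\mathbf Z/2\mathbf Z*\mathbf Z/2\mathbf Z$. The full Theorem is due to Gunhouse [5] and, independently, Hickin [6], who builds a point stabilizer inductively. For these three papers I rely on the accounts in [2, 3].

Moon and Stalder [8] reproved the Theorem by Baire category, with separate arguments according to whether a factor is finite. The finite-factor case uses a space of actions without finite orbits, Neumann's lemma, a tree-like extension of a finite piece of an action, and an iterative separation of subtrees.

The existence statement also follows from two much more general results. Hull and Osin [7] treat acylindrically hyperbolic groups, using an increasing chain of subgroups and small cancellation theory. Fima, Le Maître, Moon and Stalder [2] treat groups acting on trees by developing the method of [8].

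### What is new

The contribution of this note is the proof. The arguments in [2, 7, 8] work by approximation: they show that every action or subgroup in a suitable class can be modified to meet one more requirement while staying in the class. Here the action is defined in one step.

The key is a set $B$ of words, specified by three letters, with the following property. However the action of $G$ is rearranged inside $B$, the powers of one fixed element carry every point into a region where that element still acts by left multiplication. We can therefore meet all the transitivity requirements at once, using disjoint transpositions in $B$. No Baire category, limit of actions, Neumann lemma or tree geometry is needed.

The construction gives the following more precise statement.

**Proposition.** *Let $G,H$ be finite or countable groups and let $\Gamma=G*H$. Suppose that $g\in G\setminus\{1\}$ and that $h,k\in H\setminus\{1\}$ are distinct. Put*
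$$t=gh,\qquad c=k^{-1}gk .$$
*There is a faithful action of $\Gamma$ on the set $\Gamma$ in which $G$ and $H$ act freely, and in which any tuple is sent to any other tuple of the same size by an element of the form*
$$t^{-n}\,(c^{-1}gc)\,t^{m},\qquad m,n\ge 0.$$

Several ingredients are borrowed. Conjugating one factor by a permutation, and moving tuples far away before joining them, both appear in [8]. Obtaining faithfulness by leaving part of a free action intact appears in [3]. Spacing out countably many finite tasks along a shift is a folklore way to produce two-generator dense subgroups of $\operatorname{Sym}(\mathbf Z)$. The additional genericity results of [2, 8] are not reproved here.

## 2. Proof of the Proposition

Identify each $x\in\Gamma$ with its reduced word, whose letters lie alternately in $G\setminus\{1\}$ and $H\setminus\{1\}$. Write $|x|$ for its length. The *$H$-letters* of $x$ are its letters from $H$, read from left to right. Define
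$$
\begin{aligned}
P&=\{x\in\Gamma : x\text{ begins with } gh\},\\
B&=\{x\in\Gamma : \text{the first three $H$-letters of $x$ are } k^{-1},\,k,\,h\}.
\end{aligned}
$$
Left multiplication by $G$ does not change the $H$-letters of a word, so it preserves $B$.

Let $\sigma$ be a permutation of $\Gamma$ that fixes every point outside $B$. By the universal property, the formulas
$$
a\cdot x=\sigma\big(a\,\sigma^{-1}(x)\big)\quad(a\in G),\qquad\qquad b\cdot x=bx\quad(b\in H)
$$
define an action of $\Gamma$ on itself, in which $G$ and $H$ act freely. A dot always denotes this action, and juxtaposition denotes the group product. Both are applied to tuples entry by entry.

In this action $G$ preserves $B$ and acts by left multiplication outside $B$. Since $t\cdot x=g\cdot(hx)$, we get
$$
t\cdot x=tx\ \text{ if } hx\notin B,\qquad\qquad t\cdot x\in B\ \text{ if } hx\in B. \tag{1}
$$

**Lemma.** *For every such $\sigma$:*

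*(a) if $z\in P$, then $t\cdot z=tz\in P$ and $c\cdot z=cz\in B$;*

*(b) if $x\in\Gamma$, then $t^n\cdot x\in P$ for all large $n$.*

*Proof.* (a) The second $H$-letter of both $hz$ and $kz$ is $h\ne k$, so neither word is in $B$. Hence $t\cdot z=ghz\in P$ and $c\cdot z=k^{-1}gkz\in B$.

(b) By (a), it suffices to find one $n\ge0$ with $t^n\cdot x\in P$.

Suppose first that the sequence $x,\ t\cdot x,\ t^2\cdot x,\dots$ avoids $B$. Then (1) gives $t^n\cdot x=t^nx$ for all $n\ge 0$. Reducing $(gh)^nx$ affects at most the last $|x|$ letters of $(gh)^n$, so this word is in $P$ when $n>|x|$.

Otherwise the sequence contains some $y\in B$. Since $hk^{-1}\ne1$, the word $hy$ begins with an $H$-letter. The first three $H$-letters of $hy$ and of $hghy$ are as follows.

| first letter of $y$ | $hy$ | $hghy$ |
|---|---|---|
| $k^{-1}$ | $\underline{hk^{-1}},\ k,\ h$ | $h,\ hk^{-1},\ \underline{k}$ |
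| a letter of $G$ | $h,\ k^{-1},\ \underline{k}$ | $h,\ \underline{h},\ k^{-1}$ |

Each underlined letter differs from the corresponding letter of $k^{-1},k,h$. So neither $hy$ nor $hghy$ is in $B$. Applying (1) twice gives $t^2\cdot y=ghghy\in P$. ∎

### Choice of $\sigma$

Since $P$ is countable, we can list all pairs of tuples in $P$ of equal size as $(X_1,Y_1),(X_2,Y_2),\dots$. Put
$$
U_j=c\,t^{m_j}X_j,\qquad V_j=c\,t^{n_j}Y_j ,
$$
where the non-negative integers $m_1,n_1,m_2,n_2,\dots$ are chosen in turn so that:

> (2) In the sequence $U_1,V_1,U_2,V_2,\dots$, every word in a tuple is more than twice as long as every word in an earlier tuple.

This is possible because $|ct^nz|=3+2n+|z|$ for $z\in P$ and $n\ge0$. Note that these definitions involve only the group product.

The entries of all these tuples are distinct, lie in $B$, and begin with an $H$-letter. The entries of the tuples $gU_j$ are also distinct and lie in $B$, but they begin with $g$. We may therefore define an involution $\sigma$ as follows:

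> **For every $j$, $\sigma$ exchanges $gU_j$ with $V_j$, entry by entry. It fixes all other words.**

In particular $\sigma$ fixes the entries of $U_j$, so
$$
g\cdot U_j=\sigma(gU_j)=V_j. \tag{3}
$$

### High transitivity

Let $X,Y$ be tuples in $\Gamma$ of equal size. By part (b) of the Lemma, there are $N$ and $j$ with $t^N\cdot X=X_j$ and $t^N\cdot Y=Y_j$. By part (a) and (3),
$$
(g\,c\,t^{m_j+N})\cdot X=g\cdot U_j=V_j=(c\,t^{n_j+N})\cdot Y .
$$
Thus $t^{-(n_j+N)}(c^{-1}gc)\,t^{m_j+N}$ sends $X$ to $Y$.

### Faithfulness

Let $w\in\Gamma\setminus\{1\}$. Choose $j$ so that the greatest length $L$ of a word in $V_j$ exceeds $2|w|$. By (2), $\sigma$ fixes every word whose length lies in the interval $(L,2L]$.

Take a word $x$ of length $L+|w|+1$, and multiply it on the left by the letters of $w$, one at a time from right to left. Each step changes the length by at most one, so all the words encountered have length in $(L,2L]$ and are fixed by $\sigma$. At each step the action therefore agrees with left multiplication, and
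$$w\cdot x=wx\ne x .$$
This proves the Proposition. ∎

## 3. Proof of the Theorem

If one factor has at least three elements, call it $H$ and apply the Proposition.

If $G=\langle g\rangle$ and $H=\langle h\rangle$ both have order 2, then $C=\langle gh\rangle$ is infinite cyclic of index 2 in $G*H$. Every subgroup that meets $C$ non-trivially has finite index. So in a transitive action on an infinite set, a point stabilizer meets $C$ trivially and has order at most 2. It cannot be transitive on the remaining points, so the action is not even 2-transitive. ∎
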